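\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Shrinking K\"ahler-Ricci solitons on toric manifolds]{A short construction of complete gradient shrinking K\"ahler-Ricci solitons on non-compact toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the toric manifold of an unbounded smooth Fano polyhedron carries a complete gradient shrinking K\"ahler-Ricci soliton. Smoothness across the toric divisors and completeness are both derived from two applications of the maximum principle on $\R^n$. The polyhedron need not be parabolic.
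\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A gradient shrinking K\"ahler-Ricci soliton (GSKRS) is a K\"ahler metric $\omega$ with a real function $f$ such that
\begin{align}\label{soliton}
{\rm Ric}(\omega)+\ddb f=\omega,\qquad \nabla^{1,0}f\ \text{is holomorphic}.
\end{align}
Complete solutions model the type I singularities of the K\"ahler-Ricci flow (cf.\ \cite{EMT}). X.-J. Wang and Zhu \cite{WZ04} proved that every compact toric Fano manifold has one. Non-compact toric examples were found by Feldman--Ilmanen--Knopf \cite{FIK} and Bamler--Cifarelli--Conlon--Deruelle \cite{BCCD}, and Cifarelli \cite{Ci} proved a uniqueness theorem in the toric class.

Two general existence proofs appeared recently. F. Wang and Zhu \cite[Theorem 1.1]{WZ26} treat \emph{parabolic} Fano cones, that is, those moment polyhedra which have a bounded projection to $\R^{n-1}$. They construct singular solitons on a compactification, prove their partial regularity by pluripotential theory, and pass to a limit by localizing Yau's second order estimate. Collins--Huang--Tong--Xu \cite{CHTX} treat all smooth toric Fano fibrations. They start from Legendre's solutions \cite{Le} on truncated polytopes, which satisfy the Guillemin boundary conditions. They control these conditions uniformly by a weighted $C^{1,1}$-estimate, proved by induction on the codimension of the faces, and by an estimate of Evans--Krylov type developed for the purpose. In both papers the main difficulty is the regularity of the limit along the toric divisors.

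The aim of this paper is to obtain that regularity from an elementary barrier. We work with the following class of polyhedra.

\begin{defi}\label{fano}
Let $\nu_1,\dots,\nu_d\in\mathbb Z^n$ and let
\begin{align}\label{polyhedron}
P=\{y\in\R^n|~l_\alpha(y)=1+\pair{\nu_\alpha}{y}>0,~\alpha=1,\dots,d\},
\end{align}
where no inequality is redundant. We call $P$ a smooth Fano polyhedron if it contains no line and the normals $\nu_\alpha$ of the facets through any vertex form a basis of $\mathbb Z^n$.
\end{defi}

A Fano cone in the sense of \cite[Definition 3.1]{WZ26} is an unbounded polyhedron (\ref{polyhedron}) whose truncations $P\cap\{\pair{a_0}{y}<k\}$ are Delzant polytopes for some $a_0$ and all large integers $k$. It contains no line because the truncations are bounded, and it agrees with a truncation near each of its vertices. Hence every Fano cone, parabolic or not, satisfies Definition \ref{fano}.

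\begin{theo}\label{main}
Let $M^n$ be the toric manifold of an unbounded smooth Fano polyhedron $P$. Then the open orbit of $M$ carries a torus invariant GSKRS of infinite volume with moment image $P$, and this metric extends to a smooth complete GSKRS on $M$.
\end{theo}

This contains \cite[Theorem 1.1]{WZ26}. Existence in this generality is due to \cite{CHTX}, so only the proof is new.

We begin with the solutions $\varphi_k$ of the real Monge-Amp\`ere (MA) equation whose gradient images are $P\cap\{|y|<k\}$. In the chart $\C^n$ at a vertex of $P$, with $x_i=\log|z_i|^2$, the corresponding K\"ahler potential is $\psi=\varphi_k+\sum_i x_i$. We prove that, on bounded subsets of the chart and uniformly in $k$,
\begin{align}\label{key}
0<\frac{\partial^2\psi}{\partial x_i^2}\le\frac{\partial\psi}{\partial x_i}\le C|z_i|^2 .
\end{align}
Each of the two upper bounds takes one application of the maximum principle on $\R^n$, and concerns one facet. By the chain rule, (\ref{key}) bounds the whole real Hessian of the potential in the variables $z$, near strata of every codimension at once. Standard interior regularity then gives a smooth limit on $M$. The first upper bound also gives completeness. Thus no compactification, reference metric, pluripotential theory, Yau type estimate or induction on faces is needed, and nothing is assumed about the regularity of $\varphi_k$ along the divisors.

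Beyond textbook facts we quote two results. One is the solvability of the real MA equation for a bounded convex body \cite{BB} (Theorem \ref{bb}). The other is the interior estimate of Evans, Krylov and Caffarelli (Theorem \ref{ekc}).

In Section 2 we reduce (\ref{soliton}) to the real MA equation and define $\varphi_k$. Section 3 contains the proof of (\ref{key}), see Theorem \ref{apriori}. Theorem \ref{main} is deduced in Section 4, and Section 5 records two examples.

\medskip
\noindent\textbf{Note.} The new ingredient is Proposition \ref{barrier}, together with its use through (\ref{key}). The other steps adapt known arguments. The quotient in Proposition \ref{hessian} is used, in one direction and for completeness, in \cite[Proposition 4.4]{CHTX} and \cite[Section 7]{WZ26}. We use it for every facet normal, and we insert Pogorelov's cutoff (cf.\ \cite[Chapter 17]{GT}) so that no preliminary Hessian bound is required. Earlier Hessian bounds for this equation are due to Klartag \cite{Kl}. Lemma \ref{c0} follows the proofs of \cite[Lemmas 6.8 and 7.2]{WZ26}, where the use of Morrey's inequality goes back to \cite{WZ04,BB}. The secant inequality in Lemma \ref{proper} appears for parabolic $P$ in \cite[Lemma 7.7]{WZ26}. The passage to a uniformly elliptic concave equation in Proposition \ref{smooth} follows an idea in Y. Wang's paper \cite{Wa}. All these steps are proved in full below.

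\section{Setting on toric manifolds}

Fix a Euclidean norm on $\R^n$, write $B_R=\{|y|<R\}$, and put $P_R=P\cap B_R$. Constants $C$, $c$, $C_R$ are positive and independent of the approximation parameter $k$, while $C_k$ may depend on it.

Since $P$ contains no line, the $\nu_\alpha$ span $\R^n$. Hence
\begin{align}\label{sum-l}
|y|\le C\Big(1+\sum_\alpha l_\alpha(y)\Big),\qquad y\in\overline P.
\end{align}
For the same reason, the Minkowski--Weyl decomposition takes the form
\begin{align}\label{mw}
\overline P={\rm conv}\{\text{vertices of }P\}+\Gamma,\qquad
\Gamma=\{\tau\in\R^n|~\pair{\nu_\alpha}{\tau}\ge0~\text{for all }\alpha\}.
\end{align}

\subsection{The MA equation in vertex coordinates}

The manifold $M$ is covered by finitely many charts $U_v\cong\C^n$, one for each vertex $v$ of $P$. Each of them contains the open orbit $(\C^*)^n\cong\R^n\times(S^1)^n$ (cf.\ \cite{Fu}). Given $v$, number the facets through $v$ by $1,\dots,n$, and write $x=\sum_i x_i\nu_i$ and $y_i=\pair{\nu_i}{y}$. We call these the \emph{coordinates at $v$}. In them,
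$$v=(-1,\dots,-1),\qquad l_i(y)=1+y_i,\qquad x_i=\log|z_i|^2,$$
where $z_1,\dots,z_n$ are the holomorphic coordinates of $U_v$. We denote the coordinate vectors in the $y$-space by $e_i$.

For a smooth convex function $\varphi$ on $\R^n$, set
$$\psi=\varphi+\sum_i x_i,\qquad \Psi(z)=\psi(\log|z_1|^2,\dots,\log|z_n|^2).$$
Then $\ddb\Psi=\ddb\varphi$ on the open orbit. Writing $\psi_i,\psi_{ij}$ for $x$-derivatives, we have $\psi_i=l_i(\nabla\varphi)$ and
\begin{align}\label{chain}
\Psi_{z_i}=\frac{\psi_i}{z_i},\qquad
\Psi_{z_i\bar z_j}=\frac{\psi_{ij}}{z_i\bar z_j},\qquad
\Psi_{z_iz_j}=\frac{\psi_{ij}-\delta_{ij}\psi_i}{z_iz_j}.
\end{align}
Thus, for $\xi\in\R^n$ and $m\in\R$, the real MA equation
\begin{align}\label{rma}
\log\det\nabla^2\varphi=-\varphi+\pair{\xi}{\nabla\varphi}+m
\end{align}
is equivalent on the open orbit to
\begin{align}\label{cma}
\log\det(\Psi_{z_i\bar z_j})=-\Psi+f+m,\qquad
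f=\pair{\xi}{\nabla\varphi}=\sum_i\xi_i(z_i\Psi_{z_i}-1).
\end{align}
Suppose that $\Psi$ extends to a smooth strictly plurisubharmonic function on $U_v$. Applying $\ddb$ to (\ref{cma}), we see that $\omega=\ddb\Psi$ satisfies (\ref{soliton}) on $U_v$, with $\nabla^{1,0}f=\sum_i\xi_iz_i\partial_{z_i}$.

\subsection{Approximate solutions}

We use the following case of \cite[Theorem 1.1]{BB}; see also \cite{WZ04,CK}.

\begin{theo}[Berman--Berndtsson]\label{bb}
Let $K\subset\R^n$ be a bounded open convex set containing $0$, and let $\eta\in\R^n$ satisfy $\int_Kye^{-\pair{\eta}{y}}dy=0$. Then there is a smooth convex function $\varphi$ on $\R^n$ such that $\det\nabla^2\varphi=e^{-\varphi+\pair{\eta}{\nabla\varphi}}$ and $\nabla\varphi:\R^n\to K$ is a diffeomorphism.
\end{theo}

For an integer $k\ge1$, let $V_k(\eta)=\int_{P_k}e^{-\pair{\eta}{y}}dy$. Since $P_1$ is a neighborhood of $0$, we have $V_k(\eta)\ge V_1(\eta)\to\infty$ as $|\eta|\to\infty$. So $V_k$ has a minimizer $\xi_k$, and Theorem \ref{bb} applies to $(P_k,\xi_k)$. After translating the solution and adding a constant, we obtain $\varphi_k$ and $m_k$ with
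\begin{align}\label{rma-k}
\begin{split}
&\log\det\nabla^2\varphi_k=-\varphi_k+\pair{\xi_k}{\nabla\varphi_k}+m_k,\\
&\nabla\varphi_k(\R^n)=P_k,\qquad \varphi_k\ge\varphi_k(0)=0.
\end{split}
\end{align}
Each $\varphi_k$ is convex with a strict minimum, so it grows at least linearly.

\begin{lem}\label{vector}
Along a subsequence, $\xi_k$ converges to some $\xi$, and
\begin{align}\label{coercive}
C^{-1}\le V_k(\xi_k)\le C,\qquad
\pair{\xi}{\tau}\ge 2c|\tau|~\text{ on }\Gamma,\qquad
\pair{\xi_k}{y}\ge c|y|-C~\text{ on }P.
\end{align}
\end{lem}

\begin{proof}
Put $V(\eta)=\int_Pe^{-\pair{\eta}{y}}dy$. By (\ref{sum-l}), $V(\sum_\alpha\nu_\alpha)$ is finite. Hence
$$V_1(\xi_k)\le V_k(\xi_k)\le\inf V<\infty.$$
This gives the first assertion in (\ref{coercive}) and bounds $\xi_k$. Pass to a subsequence with $\xi_k\to\xi$. By Fatou's lemma, $V(\xi)=\inf V<\infty$.

If a unit vector $\tau\in\Gamma$ had $\pair{\xi}{\tau}\le0$, each of the disjoint sets $P_1+2j\tau\subset P$, $j\in\mathbb N$, would contribute at least $V_1(\xi)$ to $V(\xi)$. This is impossible, and the second assertion follows by compactness. By (\ref{mw}), $\pair{\xi}{y}\ge2c|y|-C$ on $P$. The third assertion holds once $|\xi_k-\xi|\le c$.
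\end{proof}

From now on $k$ runs through this subsequence.

\section{A priori estimates for $\varphi_k$}

The goal of this section is the following estimate.

\begin{theo}\label{apriori}
For all large $k$, in the coordinates at any vertex, $\psi=\varphi_k+\sum_i x_i$ satisfies
\begin{align}\label{key-k}
0<\psi_{ii}\le\psi_i\le C_Re^{x_i}\quad\text{on }\{x_1,\dots,x_n\le R\}
\end{align}
for every $R>0$ and $i=1,\dots,n$.
\end{theo}

In this section we write $\varphi=\varphi_k$ and
$$L=\varphi^{ij}\partial_i\partial_j-\pair{\xi_k}{\nabla},$$
where $(\varphi^{ij})$ is the inverse of $\nabla^2\varphi$. For a facet normal $\nu=\nu_\alpha$, put
$$t=l_\alpha(\nabla\varphi)=1+\partial_\nu\varphi>0,\qquad b=\partial_\nu^2\varphi>0.$$
Directly from the definitions,
\begin{align}\label{id-0}
L\varphi=n-\pair{\xi_k}{\nabla\varphi},\qquad \varphi^{ij}t_it_j=\partial_\nu t=b.
\end{align}
Differentiating (\ref{rma-k}) once and twice in the direction $\nu$, we get
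\begin{align}\label{id-1}
Lt=1-t,\qquad Lb=-b+\varphi^{ip}\varphi^{jq}\varphi_{ij\nu}\varphi_{pq\nu}.
\end{align}
These identities hold in any linear coordinates.

\subsection{$C^2$-estimate}

\begin{prop}\label{hessian}
For every $\alpha$, we have $\partial_{\nu_\alpha}^2\varphi\le l_\alpha(\nabla\varphi)$ on $\R^n$.
\end{prop}

\begin{proof}
Let $N\ge1$ and $h=N-\varphi$. The set $\{h\ge0\}$ is compact, so $Q=hb/t$ attains a positive maximum at a point where $h>0$. We compute at this point, in linear coordinates for which $\partial_1=\partial_\nu$ and $\nabla^2\varphi$ is diagonal there. Then $b=\varphi_{11}$, and $t_i=\varphi_{1i}=0$ for $i\ge2$. Hence $\nabla\log Q=0$ gives
\begin{align}\label{critical}
\frac{b_i}{b}=\frac{\varphi_i}{h},\qquad i\ge2.
\end{align}
In the formula for $Lb$, keep only the terms with $i=1$ or $j=1$. With (\ref{id-0}) and (\ref{id-1}), this yields
\begin{align*}
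L\log b&=-1+\sum_{i,j}\frac{\varphi_{1ij}^2}{b\,\varphi_{ii}\varphi_{jj}}-\sum_i\frac{b_i^2}{b^2\varphi_{ii}}
\ \ge\ -1+\sum_{i\ge2}\frac{b_i^2}{b^2\varphi_{ii}},\\
L\log h&=-\frac{L\varphi}{h}-\frac{(t-1)^2}{h^2b}-\sum_{i\ge2}\frac{\varphi_i^2}{h^2\varphi_{ii}},\\
-L\log t&=1-\frac1t+\frac{b}{t^2}.
\end{align*}
The sums over $i\ge2$ cancel by (\ref{critical}). Adding the three lines and multiplying by $ht$, we obtain
$$0\ge ht\,L\log Q\ge Q-h-tL\varphi-\frac{(t-1)^2}{Q}.$$
Here $h\le N$. Both $tL\varphi$ and $(t-1)^2$ are at most a constant $C_k$ independent of $N$, because $|\nabla\varphi|<k$. Thus $\max Q\le N+2C_k$, and so
$$(N-\varphi)\,\frac bt\le N+2C_k\quad\text{on }\R^n.$$
Divide by $N$ and let $N\to\infty$ with $k$ fixed.
\end{proof}

Since the $\nu_\alpha$ span $\R^n$ and $\varphi$ is convex, Proposition \ref{hessian} implies $|\nabla^2\varphi|\le C(1+|\nabla\varphi|)$. As $\varphi$ and $\nabla\varphi$ vanish at $0$, Gronwall's inequality along rays gives
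\begin{align}\label{upper}
0\le\varphi(x)\le Ce^{C|x|}.
\end{align}

\subsection{$C^0$-estimate}

Let $u(y)=\sup_x(\pair{x}{y}-\varphi(x))$ be the Legendre function of $\varphi$. It is smooth on $P_k$, its gradient is the inverse of $\nabla\varphi$, and $u\ge u(0)=0$.

\begin{lem}\label{c0}
We have $|m_k|\le C$, and $u\le C_R$ on $P_R$ whenever $1\le R\le k$.
\end{lem}

\begin{proof}
By (\ref{rma-k}), the substitution $y=\nabla\varphi(x)$ turns $e^{-\pair{\xi_k}{y}}dy$ into $e^{m_k-\varphi}dx$. Also $u(\nabla\varphi)=\pair{x}{\nabla\varphi}-\varphi\le\pair{x}{\nabla\varphi}$. Since $e^{-\varphi}$ decays exponentially, we may integrate by parts:
\begin{align}\label{mass}
\int_{P_k}ue^{-\pair{\xi_k}{y}}dy\le e^{m_k}\int_{\R^n}\pair{x}{\nabla\varphi}e^{-\varphi}dx
=ne^{m_k}\int_{\R^n}e^{-\varphi}dx=nV_k(\xi_k).
\end{align}
Fix $r>0$ with $B_{2r}\subset P_1$. By (\ref{mass}) and Lemma \ref{vector}, $\int_{B_{2r}}u\,dy\le C$. As $u$ is convex and nonnegative, Jensen's inequality on balls of radius $r$ gives $u\le C$ on $B_r$. Therefore
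\begin{align}\label{lower}
\varphi(x)\ge\sup_{y\in B_r}(\pair{x}{y}-u(y))\ge r|x|-C.
\end{align}
By (\ref{upper}) and (\ref{lower}), $C^{-1}\le\int e^{-\varphi}dx\le C$. The last equality in (\ref{mass}) and (\ref{coercive}) now give $|m_k|\le C$. Finally, the same substitution and (\ref{lower}) yield
$$\int_{P_R}|\nabla u|^{2n}dy\le C_R\int_{\R^n}|x|^{2n}e^{m_k-\varphi}dx\le C_R.$$
Morrey's inequality on the bounded convex domain $P_R$ bounds the oscillation of $u$ there, and $u(0)=0$.
\end{proof}

\subsection{$C^1$-estimate near the divisors}

\begin{prop}\label{barrier}
There is $\theta>0$ such that, for all large $k$ and in the coordinates at any vertex,
$$\psi_i\le Ce^{x_i+\psi/\theta}\quad\text{on }\R^n,\qquad i=1,\dots,n.$$
\end{prop}

\begin{proof}
Fix a vertex $v$ and an index $i$, and take $\nu=\nu_i$. Then $t=\psi_i$ and $b=\psi_{ii}$. Let $q=v-\theta e_i$, a point obtained by prolonging an edge of $P$ slightly beyond $v$. We fix $\theta\in(0,\frac12)$ so small that, for each of the finitely many pairs $(v,i)$,
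$$l_i(q)=-\theta,\qquad l_\alpha(q)\ge0\quad(\alpha\ne i).$$
Assume $k>|q|$ and put
$$T(x)=\pair{q}{x}-\varphi(x)=-\psi(x)-\theta x_i.$$
We have to show that
\begin{align}\label{goal}
T+\theta\log t\le C.
\end{align}

First we bound $T$ where $t$ is not small. Let $0<s\le\frac12$, let $x$ satisfy $t(x)\ge s$, and put $y=\nabla\varphi(x)$. The point $p=(1-s)y+sq$ lies in $P_k$, since $|p|<k$, $l_i(p)\ge s(\frac12-\theta)>0$, and $l_\alpha(p)>0$ for $\alpha\neq i$. Moreover $u(p)\ge\pair{p}{x}-\varphi(x)=(1-s)u(y)+sT(x)$. As $u\ge0$, we get
\begin{align}\label{tangent}
T(x)\le s^{-1}u\big((1-s)y+sq\big)\qquad\text{if }t(x)\ge s.
\end{align}

Now let $0<\delta\le\frac14$, and let $A>0$ be a constant to be chosen. On the open set $\{t>\delta\}$, which contains $0$, consider
$$w=T-2\delta\varphi+F(t),\qquad F(t)=\theta\log(t-\delta)+A\log(1+t).$$
For fixed $k$ and $\delta$, the function $t$ is bounded, and $T$ is bounded above on this set by (\ref{tangent}) with $s=\delta$ and Lemma \ref{c0} with $R=k$. So $w\to-\infty$ as $|x|\to\infty$ or $t\to\delta$. Hence $w$ attains its maximum, at a point $x_0$, and we compute there.

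Since $\partial_iT=-\theta-t$ and $\partial_i\varphi=t-1$, the relation $\partial_iw=0$ reads
$$F'b=\theta+t-2\delta(1-t).$$
Note that $F''\ge-F'/(t-\delta)$. Using (\ref{id-0}), (\ref{id-1}) and $\theta+2\delta\le1$, we find
\begin{align}\label{cancel}
L\big(F(t)\big)=F'(1-t)+F''b
&\ge A\frac{1-t}{1+t}+\frac{\theta(1-t)-F'b}{t-\delta}\notag\\
&=A\frac{1-t}{1+t}+\frac{2\delta-(1+\theta+2\delta)t}{t-\delta}
\ \ge\ A\frac{1-t}{1+t}-2.
\end{align}
With $y=\nabla\varphi(x_0)$, (\ref{id-0}) and (\ref{coercive}) give
$$L(T-2\delta\varphi)=(1+2\delta)\big(\pair{\xi_k}{y}-n\big)-\pair{\xi_k}{q}\ge c|y|-C.$$
Since $Lw(x_0)\le0$, adding this to (\ref{cancel}) shows that
$$c|y|+A\frac{1-t}{1+t}\le C_1,$$
where $C_1>0$ is independent of $k$, $\delta$ and $A$.

Choose $A=3C_1$. Then $\frac{1-t}{1+t}\le\frac13$ and $c|y|\le C_1+A$, that is,
$$t(x_0)\ge\tfrac12,\qquad |y|\le4C_1/c.$$
In particular $F(t(x_0))\le C$. By (\ref{tangent}) with $s=\frac12$ and Lemma \ref{c0}, we also have $T(x_0)\le2u(\frac{y+q}{2})\le C$ once $k$ exceeds a fixed constant. As $\varphi\ge0$, we conclude that $w\le C$ on $\{t>\delta\}$, uniformly in $k$ and $\delta$. Letting $\delta\to0$ at a fixed point of $\R^n$ proves (\ref{goal}).
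\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
The inequality $\psi_{ii}\le\psi_i$ is Proposition \ref{hessian}. Since all $\psi_j$ are positive, (\ref{upper}) gives $\psi\le\psi(R,\dots,R)\le C_R$ on $\{x_1,\dots,x_n\le R\}$. Proposition \ref{barrier} then gives $\psi_i\le C_Re^{x_i}$ there.
\end{proof}

\section{Smoothness and completeness of the limit}

\subsection{Convergence in the vertex charts}

We recall the interior estimate for concave equations.

\begin{theo}[Evans, Krylov, Caffarelli]\label{ekc}
Let $\Omega'\Subset\Omega$ be bounded Euclidean domains, and let $\mathcal F$ be a concave, uniformly elliptic function of real symmetric matrices with $\mathcal F(0)=0$. Suppose that $\Psi\in C^{1,1}(\overline\Omega)$ satisfies $\mathcal F(D^2\Psi)=g$ almost everywhere, with $g$ Lipschitz. Then $\Psi\in C^{2,\gamma}(\Omega')$ and
$$\|\Psi\|_{C^{2,\gamma}(\Omega')}\le C\big(\|\Psi\|_{C^0(\Omega)}+\|g\|_{C^{0,1}(\Omega)}\big),$$
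where $\gamma\in(0,1)$ and $C$ depend only on the domains and the ellipticity constants.
\end{theo}

This is \cite[Theorems 6.6 and 8.1]{CC}. Those theorems are stated for viscosity solutions, and a $C^{1,1}$ function satisfying the equation almost everywhere is a viscosity solution by Bony's maximum principle \cite{Li}.

\begin{prop}\label{smooth}
A subsequence of $\varphi_k$ converges in $C^\infty_{\rm loc}(\R^n)$ to a solution $\varphi_\infty$ of (\ref{rma}). The form $\ddb\varphi_\infty$ extends to a smooth GSKRS $\omega$ on $M$, and $\nabla\varphi_\infty$ extends to a smooth map $\mu:M\to\overline P$.
\end{prop}

\begin{proof}
Fix a vertex $v$, and let $\Psi_k$ be the potential associated to $\varphi_k$ in Section 2.1. For $R>0$, put $\Delta=\{z\in U_v|~|z_i|^2<e^R\text{ for all }i\}$ and $\Delta^*=\Delta\cap(\C^*)^n$. By (\ref{key-k}) and convexity,
$$0<\psi_i\le C_R|z_i|^2,\qquad|\psi_{ij}|\le(\psi_{ii}\psi_{jj})^{1/2}\le C_R|z_i||z_j|\quad\text{on }\Delta^*.$$
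So (\ref{chain}) bounds all first and second real derivatives of $\Psi_k$ on $\Delta^*$. Also $\Psi_k(1,\dots,1)=0$. Almost every segment in $\Delta$ avoids the coordinate hyperplanes, which have real codimension two. Hence $\Psi_k$ extends to $\overline\Delta$ with
$$\|\Psi_k\|_{C^{1,1}(\overline\Delta)}\le C_R.$$

Let $H=((\Psi_k)_{z_i\bar z_j})$. By (\ref{cma}) and the bounds for $\xi_k$ and $m_k$, we have $(\det H)^{1/n}=g_k$ on $\Delta^*$, where $\|\log g_k\|_{C^{0,1}(\Delta)}\le C_R$. Since $0<H\le C_RI$, the eigenvalues of $H$ lie in an interval $[\Lambda^{-1},\Lambda]$ independent of $k$. The arithmetic-geometric mean inequality now gives, on $\Delta^*$,
$$g_k=\min\Big\{\tfrac1n{\rm tr}(SH)\,\Big|~S\text{ Hermitian},~\det S=1,~\Lambda^{-2}I\le S\le\Lambda^2I\Big\},$$
the minimum being attained at $S=g_kH^{-1}$. The right side is a concave, uniformly elliptic function of the real Hessian $D^2\Psi_k$. Theorem \ref{ekc} therefore gives uniform interior $C^{2,\gamma}$-bounds for $\Psi_k$. The right side of (\ref{cma}) involves only $\Psi_k$ and its first derivatives, so difference quotients and Schauder estimates give uniform interior bounds of every order.

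By a diagonal argument, along a subsequence $m_k$ converges and $\Psi_k$ converges in $C^\infty_{\rm loc}(U_v)$ for every vertex $v$. In particular, $\varphi_k$ converges to a solution $\varphi_\infty$ of (\ref{rma}). Each limit $\Psi$ is strictly plurisubharmonic and solves (\ref{cma}). The forms $\ddb\Psi$ all equal $\ddb\varphi_\infty$ on the dense open orbit, so they define a K\"ahler metric $\omega$ on $M$. It satisfies (\ref{soliton}) by Section 2.1. The extension of $\nabla\varphi_\infty$ is given on $U_v$ by $\mu_i=z_i\Psi_{z_i}-1$, and it takes values in $\overline P$ by continuity.
\end{proof}

\subsection{Completeness}

Let $u_\infty$ be the Legendre function of $\varphi_\infty$. By Lemma \ref{c0}, $\pair{x}{y}-\varphi_k(x)\le C_R$ for $x\in\R^n$, $y\in P_R$ and $k\ge R\ge1$. Passing to the limit, we get
\begin{align}\label{u-limit}
0\le u_\infty\le C_R\quad\text{on }P_R.
\end{align}

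\begin{lem}\label{proper}
We have $\nabla\varphi_\infty(\R^n)=P$, and each set $\{|\mu|<R\}$ is relatively compact in $M$.
\end{lem}

\begin{proof}
The image of $\nabla\varphi_\infty$ is an open subset of $\overline P$, so it lies in $P$. Conversely, let $y\in P$. By (\ref{u-limit}), $u_\infty$ is bounded near $y$, so $\varphi_\infty(x)-\pair{x}{y}\to\infty$ as $|x|\to\infty$. At a minimum point of this function, $\nabla\varphi_\infty=y$.

Now let $y=\nabla\varphi_\infty(x)$ with $|y|<R$. For a unit vector $\tau\in\Gamma$ we have $y+\tau\in P_{R+1}$, and hence
$$\pair{x}{\tau}\le u_\infty(y+\tau)-u_\infty(y)\le C_{R+1}.$$
Put $N=C_{R+1}/(2c)$. By (\ref{coercive}), the linear function $\pair{x-N\xi}{\cdot\,}$ is nonpositive on $\Gamma$. By (\ref{mw}), it attains its maximum over $\overline P$ at some vertex $v$. In the coordinates at $v$, the edges from $v$ have directions $e_i$, so $x_i\le N\xi_i$ for all $i$. Thus the part of $\{|\mu|<R\}$ in the open orbit lies in the union of the finitely many compact polydiscs
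$$\{z\in U_v|~|z_i|^2\le e^{N\xi_i},~i=1,\dots,n\}.$$
By density, the whole open set $\{|\mu|<R\}$ lies in this union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega$ be the GSKRS of Proposition \ref{smooth}. By Lemma \ref{proper}, the open orbit has moment image $P$, and its volume is
$$\int_{(\C^*)^n}\frac{\omega^n}{n!}=(2\pi)^n\int_{\R^n}\det\nabla^2\varphi_\infty\,dx=(2\pi)^n{\rm vol}(P)=\infty.$$
Put $t_\alpha=l_\alpha\circ\mu\ge0$. Letting $k\to\infty$ in (\ref{id-0}) and Proposition \ref{hessian}, we obtain
$$|\partial t_\alpha|_\omega^2=\partial_{\nu_\alpha}^2\varphi_\infty\le t_\alpha$$
on the open orbit. By continuity, $|\partial t_\alpha|^2_\omega\le t_\alpha$ on $M$. So each smooth function $\sqrt{1+t_\alpha}$ has bounded gradient, and is therefore bounded on every metric ball. By (\ref{sum-l}), $\mu$ is bounded on every metric ball. Lemma \ref{proper} shows that metric balls are relatively compact, so $\omega$ is complete.
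\end{proof}

\section{Appendix: Two examples}

For $P=(-1,\infty)^n$ we have $M=\C^n$ and $\xi=(1,\dots,1)$. The Gaussian soliton has potential $\varphi=\sum_i(e^{x_i}-x_i-1)$, so $\psi_{ii}=\psi_i=|z_i|^2$. Thus the constant $1$ in the middle inequality of (\ref{key}) and the power of $|z_i|$ in the last one are sharp.

For $P=\{|y_1|<1,~y_2>-1,~y_1+y_2>-1\}$ the facet normals are, in order, $(1,0)$, $(1,1)$, $(0,1)$, $(-1,0)$, and consecutive ones form bases of $\mathbb Z^2$. This polyhedron is parabolic, and $M$ is the blow-up of $\C P^1\times\C$ at one point. By the uniqueness theorem of \cite{Ci}, the metric of Theorem \ref{main} is the soliton of \cite{BCCD}.

\end{document}
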